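\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Lattice Hamiltonians with the degeneracies of the isotropic oscillator and a Bochner theorem in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hamiltonians for $N$ bosons in $d+1\geq 3$ modes are considered in which one particle hops at a time, with arbitrary nonzero occupation-dependent amplitudes and an arbitrary potential. Their levels are at most as degenerate as those of the $d$-dimensional isotropic oscillator. It is proved that this bound is attained if and only if the Hamiltonian comes from a factorization chain. Degeneracy alone thus implies exact solvability, and it reduces the number of parameters from order $N^d$ to order $N$. For $N\geq3$, the maximally degenerate Hamiltonians possessing one position operator with simple spectrum that connects only adjacent levels are determined completely. They form a single explicit family of $q$-Racah type. This yields a Bochner theorem in $d$ variables in which neither the grid, nor orthogonality, nor bispectrality is assumed. For large $N$, maximally degenerate Hamiltonians without polynomial eigenfunctions are shown to exist.

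\medskip
\noindent AMS classification scheme numbers: 33C50, 33D50, 39A14, 81Q80, 15A29
\end{abstract}

\section{Introduction}

The purpose of this paper is to solve an inverse problem for discrete oscillator models. Starting from the eigenvalue multiplicities of a lattice Hamiltonian, and from nothing else, a ladder algebra will be constructed and the eigenfunctions will be obtained. The Hamiltonians for which these eigenfunctions are polynomials on some grid will then be classified. The number $d\geq 2$ of variables is arbitrary throughout.

In one variable, the polynomials that satisfy a second order difference equation are well understood. Leonard \cite{Leonard} showed that duality singles out the $q$-Racah polynomials and their limits, a result recast by Terwilliger \cite{Terwilliger} in terms of pairs of matrices. Vinet and Zhedanov \cite{VZ} proved that a three-term difference equation on an arbitrary grid leads to the Askey--Wilson family and its limits. The spectrum by itself imposes nothing, since any set of distinct real numbers is the spectrum of a Jacobi matrix.

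In several variables, Iliev and Xu \cite{IX} classified, under mild assumptions on the domain, the self-adjoint second order difference operators on the \emph{uniform} lattice whose eigenfunctions are polynomials with eigenvalues depending only on the total degree. On the simplex, one finds the multivariate Hahn and Krawtchouk polynomials. Families on non-uniform grids are known, notably those of Tratnik and of Gasper and Rahman \cite{GR,GI}, whose difference equations involve in general more shifts. Higher rank Leonard pairs were proposed in \cite{IT}. To our knowledge, no counterpart of the theorem of \cite{VZ} has been published for $d\geq2$.

Genest, Miki, Vinet and Zhedanov \cite{GMVZ} derived the properties of the multivariate Meixner polynomials of Griffiths and Iliev \cite{Griffiths,Iliev} from the action of $SO(d,1)$ on $d+1$ oscillators. The sum of their difference operators moves one quantum at a time and has the degeneracies of the isotropic oscillator. Superintegrable lattice models with these degeneracies have been built from the Krawtchouk \cite{MPVZ}, Meixner \cite{GGLV} and, recently, dual Hahn polynomials \cite{CV}. In each case the polynomials come first and the degeneracy is deduced. One would like to know if the implication can be reversed. This is a lattice version of the conjecture of Tempesta, Turbiner and Winternitz \cite{TTW} that maximal superintegrability entails exact solvability.

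The question is answered here for nearest-neighbour operators on the lattice simplex. Maximal degeneracy always implies solvability by factorization (Theorem \ref{T1}). It does not always imply polynomial eigenfunctions (Theorem \ref{T6}). It does so as soon as a single position operator with simple spectrum obeys the dipole selection rule, and all such Hamiltonians are listed (Theorem \ref{T3} and Corollary \ref{C4}).

Several known ideas are used. The bound on multiplicities is a zero forcing argument \cite{AIM,KL}. Factorizations on the triangular lattice were introduced by Novikov and Dynnikov \cite{ND}; the point here is that the multiplicities force them. The cubic relation of Section 6.2 is obtained by Terwilliger's method \cite{Terwilliger}, and the position operator plays the role of the sinusoidal coordinate of Odake and Sasaki \cite{OS}. For generic parameters, the operators of Section 5 have the Gelfand--Tsetlin form \cite{Jimbo}, the weight is of the type found in Milne's $A_n$ series \cite{Milne}, and the grids are generalized principal lattices \cite{CGS}. Their two-mode analogues appear in \cite{CPV}. What is claimed as new is that these structures are forced.

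The outline is the following. Maximal degeneracy is defined in Section 2 and is shown in Section 3 to be equivalent to the existence of a factorization chain. The general properties of chains are derived in Section 4. An explicit family and its polynomials are constructed in Section 5, and the classification is carried out in Section 6. Section 7 deals with special cases and with non-polynomial examples. Open questions are mentioned in the conclusion.

\section{Nearest-neighbour operators and their degeneracies}

In this section, the class of Hamiltonians is introduced and the multiplicities of their eigenvalues are bounded.

Fix $d\geq2$ and $N\geq1$. For $x=(x_0,\ldots,x_d)\in\mathbb{N}^{d+1}$, put $|x|=x_0+\cdots+x_d$. Let $e_0,\ldots,e_d$ be the unit vectors, and let
\[
\Delta_n=\{x\in\mathbb{N}^{d+1}:|x|=n\},\qquad m_n=\binom{n+d-1}{d-1}.
\]
The space of complex functions on $\Delta_n$ is denoted $\cF_n$, and $\delta_x$ is the indicator function of $x$. Two points are \emph{adjacent} if they differ by some $e_j-e_i$ with $i\neq j$.

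An operator $H$ on $\cF_N$ is called \emph{nearest-neighbour} if, for $x\neq x'$, the entry $H(x,x')$ is nonzero exactly when $x$ and $x'$ are adjacent. The diagonal is arbitrary and Hermiticity is not required. Operators that are conjugate by an invertible diagonal matrix are \emph{gauge equivalent}.

The set $x_0=k$ will be called layer $k$; it has $m_{N-k}$ points. The following observation is basic:
\begin{equation}\label{UC}
\text{if the lowest layer met by $\operatorname{supp}f$ is $k\geq1$, then $Hf\not\equiv0$ on layer $k-1$.}
\end{equation}
Indeed, among the points of $\operatorname{supp}f$ in layer $k$, choose $y$ with $y_1$ maximal and put $x=y-e_0+e_1$. The neighbours of $x$ in layer $k$ are the points $y+e_1-e_l$ with $l\geq1$, so that $(Hf)(x)=H(x,y)f(y)\neq0$.

By \eqref{UC}, an eigenfunction that vanishes on layer $0$ is zero. Let now $f$ be a sum of eigenfunctions for $k\leq N+1$ distinct eigenvalues, and suppose that $f$ vanishes on the layers $0,\ldots,k-1$. Then $f,Hf,\ldots,H^{k-1}f$ vanish on layer $0$. Each summand of $f$ is a linear combination of these functions and is therefore zero. Hence
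\begin{equation}\label{bound}
\text{any $k$ eigenspaces have total dimension at most } m_N+\cdots+m_{N-k+1}.
\end{equation}

The operator $H$ is said to be \emph{maximally degenerate} if it has distinct eigenvalues $\theta_0,\ldots,\theta_N$ whose eigenspaces have dimensions $m_0,\ldots,m_N$. These are the degeneracies of the $d$-dimensional isotropic oscillator, and they saturate \eqref{bound} for every $k$. Since $\sum_n m_n=|\Delta_N|$, such an operator is diagonalizable. The sum of the eigenspaces for $\theta_0,\ldots,\theta_n$ is denoted $V_n$. No assumption is made on the values $\theta_n$.

\section{Factorization and exact solution}

In this section, it is shown that a maximally degenerate Hamiltonian is the top of a chain of factorizations. The eigenfunctions are obtained from this chain.

\subsection{Factorization at one level}

For $y\in\Delta_{N-1}$, let $K_y=\{y+e_0,\ldots,y+e_d\}$. Each adjacent pair lies in exactly one $K_y$. Suppose that $M$ is a nearest-neighbour operator of rank at most $|\Delta_{N-1}|$. It will be proved by induction on $N$ that
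\begin{equation}\label{clique}
M=\sum_{y\in\Delta_{N-1}}M_y,
\end{equation}
where $M_y$ has rank one and its nonzero entries are exactly those in $K_y\times K_y$. For $N=0$, the statement is understood to say that a matrix of rank $0$ vanishes.

Let $M_{kl}$ be the block of $M$ with rows in layer $k$ and columns in layer $l$. Applying \eqref{UC} to $M$ and to its transpose, one sees that $M_{01}$ is injective and that $M_{10}$ is surjective. Since no null vector of $M$ vanishes on layer $0$, the $|\Delta_{N-1}|$ columns indexed by the other layers are independent. They therefore span the column space, and the same is true of the rows. It follows that the columns of $M_{00}$ are combinations of those of $M_{01}$, and that its rows are combinations of those of $M_{10}$. Thus
\[
M_{00}=M_{01}\,C\,M_{10}
\]
for a square matrix $C$. The points $y+e_0$ of layer $1$ will be labelled by $y\in\Delta_{N-1}$ with $y_0=0$. Column $y$ of $M_{01}$ and row $y$ of $M_{10}$ then have support $\{y+e_1,\ldots,y+e_d\}$.

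The matrix $C$ is diagonal. Otherwise, there is a real linear form $L$, with $L(e_1),\ldots,L(e_d)$ distinct, for which the maximum of $L(y-y')$ over the nonzero entries $C(y,y')$ is positive. Take a maximizing pair $(y,y')$. Let $j$ and $l$ be the indices in $\{1,\ldots,d\}$ at which $L(e_i)$ is largest and smallest. The entry $M_{00}(y+e_j,y'+e_l)$ is a sum of terms containing the factors
\[
C(y+e_j-e_{j'},\;y'+e_l-e_{l'}).
\]
By maximality, only the term $j'=j$, $l'=l$ survives, and it is nonzero. However, $L(y+e_j-y'-e_l)>L(e_j-e_l)$, so the two points are neither equal nor adjacent. This is a contradiction.

Since $d\geq2$, the entry $M_{00}(y+e_1,y+e_2)$ is nonzero. It is a multiple of $C_y=C(y,y)$, so $C_y\neq0$. Extend column $y$ of $M_{01}$ and row $y$ of $M_{10}$ to vectors $u_y$ and $v_y$ supported on $K_y$ by giving them the value $1/C_y$ at $y+e_0$. Put
\[
M_y=C_y\,u_yv_y^{t},\qquad M'=M-\sum_{y_0=0}M_y .
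\]
The rows and columns of $M'$ in layer $0$ vanish. Elsewhere $M'$ differs from $M$ only on the diagonal, so it is a nearest-neighbour operator on $\Delta_{N-1}+e_0$. The restrictions of the $u_y$ to layer $0$ are independent, as are those of the $v_y$. Consequently
\[
\operatorname{rank}M'=\operatorname{rank}M-m_{N-1}\leq|\Delta_{N-2}|,
\]
with $|\Delta_{-1}|=0$. The induction hypothesis applied to $M'$ gives \eqref{clique}.

\subsection{Chains}

A \emph{chain} consists of distinct numbers $\theta_0,\ldots,\theta_N$ and of operators $E:\cF_n\to\cF_{n+1}$ and $F:\cF_{n+1}\to\cF_n$, $0\leq n<N$, with two properties. First, they have the form
\begin{equation}\label{EF}
(Ef)(x)=\sum_{i}a_i(x-e_i)f(x-e_i),\qquad (Ff)(y)=\sum_i b_i(y)f(y+e_i),
\end{equation}
where $a_i(y)b_i(y)\neq0$ for $|y|<N$. Second, they satisfy
\begin{equation}\label{comm}
FE-EF=\mu_n:=\theta_n-\theta_{n+1}\quad\text{on }\cF_n,\qquad 0\leq n<N.
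\end{equation}
Here $F=0$ on $\cF_0$, and terms with a negative coordinate are always omitted.

For any $E$ of the form \eqref{EF}, any $f\neq0$ and any $i$, one has
\begin{equation}\label{supp}
\min\{x_i:x\in\operatorname{supp}Ef\}=\min\{y_i:y\in\operatorname{supp}f\}.
\end{equation}
The inequality $\geq$ is clear. For the other one, fix $j\neq i$ and choose $y\in\operatorname{supp}f$ with $y_i$ minimal and, subject to this, $y_j$ maximal. Then $(Ef)(y+e_j)=a_j(y)f(y)\neq0$. In particular, $E$ is injective.

Let $H$ be maximally degenerate. Then $H-\theta_N$ has rank $|\Delta_{N-1}|$, and \eqref{clique} states that $H=\theta_N+EF$ with $E$ and $F$ as in \eqref{EF}. The range of $E$ is $V_{N-1}$. The operator $H_{N-1}=\theta_N+FE$ satisfies $HE=EH_{N-1}$ and is thus similar to the restriction of $H$ to $V_{N-1}$. It is nearest-neighbour, because two adjacent points of $\Delta_{N-1}$ have exactly one common successor in $\Delta_N$. Hence $H_{N-1}$ is maximally degenerate with eigenvalues $\theta_0,\ldots,\theta_{N-1}$. Iterating down to $\cF_0$, one obtains a chain.

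Each step is rational in the entries of $H$. Indeed, a rank one matrix of size at least three with nonzero entries is determined rationally by its off-diagonal part. This gives the $M_y$, and then $\theta_N$, since the vertex $Ne_0$ lies in only one $K_y$.

\subsection{Eigenfunctions}

Conversely, take a chain and put $H=\theta_N+EF$ on $\cF_N$. From \eqref{comm} one finds
\begin{equation}\label{inter}
H\,E^{N-n}=E^{N-n}(\theta_n+EF)\quad\text{on }\cF_n .
\end{equation}
The spaces $E^{N-n}\cF_n$ thus form an invariant flag, and $H$ acts as $\theta_n$ on the $n$th quotient, which has dimension $m_n$. So $H$ is maximally degenerate and $V_n=E^{N-n}\cF_n$. It is immediate from \eqref{inter} that, for $|\alpha|=n$,
\begin{equation}\label{eig}
\psi_\alpha=\sum_{k=0}^{n}\frac{E^{N-n+k}F^{k}\delta_\alpha}{(\theta_n-\theta_{n-1})\cdots(\theta_n-\theta_{n-k})}
\end{equation}
satisfies $H\psi_\alpha=\theta_n\psi_\alpha$. No nonzero $Ef$ is supported in layer $0$, as is seen by evaluating it at $y+e_0$ for $y\in\operatorname{supp}f$ with $y_0$ maximal. The $m_n$ functions $\psi_\alpha$ with $\alpha_0=0$ are therefore independent. This establishes the first main result.

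\begin{theorem}\label{T1}
Let $d\geq2$. A nearest-neighbour operator $H$ on $\Delta_N$ is maximally degenerate if and only if $H=\theta_N+EF$ for a chain. The functions \eqref{eig} with $\alpha_0=0$ then form a basis of eigenfunctions. The chain can be chosen so that these functions and the eigenvalues are rational in the entries of $H$.
\end{theorem}

\section{Orthogonality and rigidity of chains}

In this section, the commutation relation \eqref{comm} is analyzed. It is found to imply orthogonality and to allow only pairwise interactions between the modes.

Put $w_j=a_jb_j$ and $p_j=w_j(0)$. The off-diagonal and diagonal parts of \eqref{comm} read
\begin{align}
a_j(y+e_i)\,b_i(y+e_j)&=a_j(y)\,b_i(y), && i\neq j,\quad |y|\leq N-2,\label{off}\\
\sum_j\big(w_j(y)-w_j(y-e_j)\big)&=\mu_{|y|}, && |y|\leq N-1.\label{div}
\end{align}
With the notation $(\rho_if)(y)=f(y+e_i)/f(y)$, equation \eqref{off} becomes $\rho_ia_j=1/\rho_jb_i$.

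\subsection{Orthogonality}

One has $\rho_j(b_i/a_i)=\rho_jb_i\cdot\rho_ib_j$, which is symmetric in $i$ and $j$. The product of the ratios $b_i/a_i$ along an increasing path from $0$ to $x$ thus depends only on $x$. This defines a nowhere vanishing weight with
\begin{equation}\label{Pearson}
\omega(0)=1,\qquad \omega(y+e_i)\,a_i(y)=\omega(y)\,b_i(y).
\end{equation}
For the bilinear forms $\sum_x\omega(x)f(x)f'(x)$, the operator $F$ is the adjoint of $E$. Hence $H$ is symmetric and its eigenspaces are mutually orthogonal.

\subsection{Pairwise interactions}

For $i\neq j$ and $|y|\leq N-2$, define
\begin{equation}\label{kappa}
\kappa_{ij}(y)=\frac{a_i(y)\,a_j(y+e_i)}{a_j(y)\,a_i(y+e_j)},\qquad \kappa_{ij}\kappa_{ji}=1 .
\end{equation}
By \eqref{off}, one has
\begin{equation}\label{wk}
w_j(y+e_i)=\kappa_{ij}(y)\,w_j(y).
\end{equation}
For distinct $i,j,k$ and $|y|\leq N-3$, equation \eqref{off} also gives
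\[
\rho_k\rho_ia_j=\frac{1}{\rho_j\rho_kb_i}=\rho_j\rho_ia_k .
\]
This quantity is therefore symmetric in all three indices, and $\rho_k\kappa_{ij}=1$. In other words,
\begin{equation}\label{two}
\kappa_{ij}(y)=\kappa_{ij}(y_i,y_j)\quad\text{depends only on $y_i$ and $y_j$.}
\end{equation}

\subsection{Uniqueness}

Given $\kappa_{ij}$, $\mu_n$ and $p_j$, the linear relations \eqref{div} and \eqref{wk} determine the $w_j(y)$ by induction on $|y|$. One uses \eqref{wk} when $y_i>0$ for some $i\neq j$, and then \eqref{div} when $y=ne_j$.

The $w_j$ in turn determine the chain up to gauge, once $\theta_0$ is fixed. If two chains have the same $w_j$, they have the same $\kappa_{ij}$. By \eqref{kappa}, the ratios of their coefficients $a_i(y)$ are then of the form $G(y+e_i)/G(y)$, and the chains are conjugate by $G$.

It is even enough to know the values $\kappa_{ij}(k,0)$. Suppose that the $w_j(y)$ are known for $|y|<n$, and write \eqref{div} at $y=ke_i+le_j$ with $k,l\geq1$ and $k+l=n$. For $m\neq i,j$, the value $w_m(y)$ is the product of $p_m$ and of factors $\kappa_{im}(s,0)$ and $\kappa_{jm}(s,0)$. The two remaining unknown terms are
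\[
w_j(y)=\kappa_{ij}(k-1,l)\,w_j(y-e_i),\qquad w_i(y)=\frac{w_i(y-e_j)}{\kappa_{ij}(k,l-1)}.
\]
Starting from $\kappa_{ij}(n-1,0)$, one thus obtains successively all $\kappa_{ij}(k,l)$ with $k+l=n-1$, and hence the $w_j(y)$ with $|y|=n$. The result is the following.

\begin{theorem}\label{T2}
A maximally degenerate Hamiltonian is symmetric with respect to a nowhere vanishing weight. It is determined up to gauge by the numbers $\theta_n$, $p_j$ and $\kappa_{ij}(k,0)$, $0\leq k\leq N-2$, that is, by at most $(d^2+d+1)N$ parameters.
\end{theorem}

\section{A family of chains and its orthogonal polynomials}

In this section, chains with polynomial eigenfunctions are constructed. The formulas are arranged so as to hold also in all the limiting cases. The notation $[n]=1+q+\cdots+q^{n-1}$ and $[n]!=[1]\cdots[n]$ is used.

\subsection{Parameters of the grid}

The grid depends on $q\neq0$ and on numbers $r_{ij}$, $i\neq j$, such that
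\begin{equation}\label{YB}
r_{ij}+r_{ji}=q-1,\qquad r_{ij}r_{ik}=r_{ij}r_{jk}+r_{ik}r_{kj}
\end{equation}
for distinct $i,j,k$. The second relation is the scalar associative Yang--Baxter equation. The solutions
\begin{equation}\label{gen}
r_{ij}=\frac{(q-1)\,\zeta_i}{\zeta_i-\zeta_j},\qquad q\neq1,
\end{equation}
with distinct nonzero $\zeta_i$, will be called \emph{generic}. Every solution is a limit of generic ones, as will now be checked.

If $q\neq1$, the second relation is equivalent, given the first, to
\[
r_{ij}r_{jk}r_{ki}=-r_{ji}r_{kj}r_{ik}.
\]
It follows that the condition $r_{ij}\neq0$ defines a total preorder on the modes. Inside each of its classes, $-r_{ij}/r_{ji}$ is a multiplicative cocycle, so it equals $\zeta_i/\zeta_j$ and \eqref{gen} holds. Between two classes one has $(r_{ij},r_{ji})=(q-1,0)$, which is the limit $\zeta_j/\zeta_i\to0$.

If $q=1$, then $r$ is antisymmetric and $r_{ij}r_{jk}+r_{jk}r_{ki}+r_{ki}r_{ij}=0$. The modes split into classes, with $r_{ij}=1/(u_i-u_j)$ inside a class and $r_{ij}=0$ between classes. This is reached by taking $\zeta_i=q^{u_i}$, letting $q\to1$, and moving the classes apart.

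It will be assumed that
\begin{equation}\label{adm1}
[n]\neq0\quad(1\leq n\leq N),\qquad 1+r_{ij}[s]\neq0\quad(0\leq s<N).
\end{equation}
Put
\[
D_{ij}(k,l)=1+r_{ij}[k]+r_{ji}[l],\qquad D_{ij}(x)=D_{ij}(x_i,x_j).
\]
Since $D_{ij}(k+1,l+1)=qD_{ij}(k,l)$, this quantity is nonzero when $k+l<N$, and also when $k+l=N$ and $kl\neq0$.

\subsection{The operators}

Let $p_0,\ldots,p_d$, $\sigma$ and $\theta_0$ be further parameters, and let $|p|=\sum_j p_j$. Define
\begin{align}
C_j(x)&=\prod_{k\neq j,\ x_k>0}\frac{1+r_{jk}[x_j]}{D_{jk}(x)},\nonumber\\
g_j(s)&=p_j+[s]\Big(\sigma q^{-s}+\sum_{i\neq j}\frac{p_i\,r_{ji}}{1+r_{ji}[s]}\Big),\nonumber\\
a_j(y)&=q^{|y|-y_j}[y_j+1]\,C_j(y+e_j),\qquad b_j(y)=g_j(y_j)\,C_j(y).\label{ab}
\end{align}
For $i\neq j$ and $|y|\leq N-2$, one reads off
\[
a_j(y+e_i)=\frac{D_{ij}(y+e_j)}{D_{ij}(y)}\,a_j(y),\qquad b_j(y+e_i)=\frac{D_{ij}(y)}{D_{ij}(y+e_i)}\,b_j(y).
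\]
Hence \eqref{off} holds, and \eqref{wk} holds with
\begin{equation}\label{kD}
\kappa_{ij}(k,l)=\frac{D_{ij}(k,l+1)}{D_{ij}(k+1,l)}.
\end{equation}

The remaining identities of this section are continuous in the parameters wherever \eqref{adm1} holds. It suffices to prove them for generic solutions for which the numbers $z_k=\zeta_kq^{x_k}$ are distinct. With $Z(t)=\prod_k(t-\zeta_k)$, one then has
\begin{equation}\label{GT}
a_j(x-e_j)=\frac{q^{|x|}}{q-1}\,\frac{Z(z_j)}{z_j\prod_{k\neq j}(z_j-z_k)},\qquad
b_j(x)=\frac{B(z_j)}{z_j\prod_{k\neq j}(z_j-z_k)},
\end{equation}
where
\[
B(t)=Z(t)\Big(\frac{\sigma}{q-1}+\sum_i\frac{p_i\,t}{t-\zeta_i}\Big).
\]
For a polynomial $P(t)=P_\infty t^{d+1}+\cdots$ of degree at most $d+1$, the residue theorem gives
\begin{equation}\label{res}
\sum_j\frac{P(z_j)}{z_j\prod_{k\neq j}(z_j-z_k)}=P_\infty-\frac{P(0)}{\prod_k(-z_k)}.
\end{equation}
Taking $P=Z$ and $P=B$, one finds that on $\Delta_n$
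\[
E1=[n],\qquad F1=|p|+\sigma q^{-n}[n].
\]
The operator $FE-EF$ is diagonal by \eqref{off}, so it can be evaluated on the constant function. This yields \eqref{comm} with
\begin{equation}\label{spec}
\mu_n=|p|\,q^n+\sigma q^{-n}[2n],\qquad \theta_n=\theta_0-[n]\big(|p|+\sigma q^{1-n}[n-1]\big).
\end{equation}

The parameters are called \emph{admissible} if \eqref{YB} and \eqref{adm1} hold, if $g_j(s)\neq0$ for $0\leq s<N$, and if $\theta_0,\ldots,\theta_N$ are distinct. In that case \eqref{ab} is a chain, and its Hamiltonian is
\begin{equation}\label{H}
\begin{aligned}
(Hf)(x)=\theta_0f(x)+\sum_{\substack{i\neq j\\ x_i>0}}&q^{N-x_i}[x_i]\,g_j(x_j)\,C_i(x)\,C_j(x-e_i)\\[-2ex]
&\qquad\times\big(f(x-e_i+e_j)-f(x)\big).
\end{aligned}
\end{equation}
Since $\mu_n$ is a combination of $q^{n}$ and $q^{-n}$, relation \eqref{comm} is that of quantum $\mathfrak{sl}_2$ or of one of its limits, and $H$ is an affine function of the Casimir operator.

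\subsection{The grid}

Introduce the coordinates
\begin{equation}\label{grid}
\lambda_i(x)=[x_i]\prod_{k\neq i}\big(1+r_{ki}[x_k]\big),\qquad i=0,\ldots,d,
\end{equation}
and the functions
\[
\ell_{i,s}(x)=\big([x_i]-[s]\big)\prod_{k\neq i}D_{ik}(s,x_k),\qquad \Phi_\alpha=\prod_i\prod_{s<\alpha_i}\ell_{i,s}.
\]
In the generic case, $\ell_{i,s}$ is a constant multiple of $\prod_k(\zeta_iq^s-z_k)$, and partial fractions give
\[
\frac{\prod_k(t-z_k)}{Z(t)}=1-(q-1)\sum_k\frac{\zeta_k\lambda_k}{t-\zeta_k}.
\]
Setting $t=0$ and $t=\zeta_iq^s$, one obtains $\sum_i\lambda_i(x)=[\,|x|\,]$ and
\[
\ell_{i,s}=\Big(\lambda_i-[s]-[s]\sum_{k\neq i}\frac{r_{ki}\lambda_k}{1+r_{ik}[s]}\Big)\prod_{k\neq i}\big(1+r_{ik}[s]\big).
\]
Thus $\lambda$ maps $\Delta_N$ into an affine space of dimension $d$, and $\Phi_\alpha$ is a polynomial in $\lambda$ of degree at most $|\alpha|$. It vanishes unless $x_i\geq\alpha_i$ for all $i$, and $\Phi_\alpha(\alpha)\neq0$ by \eqref{adm1}.

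Let $n=|\alpha|$. Generically, $\Phi_\alpha$ is proportional to $\prod_kQ(z_k)$, where $Q(t)=\prod_i\prod_{s<\alpha_i}(t-\zeta_iq^s)$. One has
\[
Z(t)\,Q(t/q)=q^{-n}\,Q(t)\prod_i(t-\zeta_iq^{\alpha_i}).
\]
Using \eqref{GT} and then \eqref{res} with $P(t)=\prod_i(t-\zeta_iq^{\alpha_i})$, one arrives at $(E\Phi_\alpha)(x)=[\,|x|-n]\,\Phi_\alpha(x)$ for $|x|>n$. Since $\Phi_\alpha=\Phi_\alpha(\alpha)\delta_\alpha$ on $\Delta_n$, it follows that
\begin{equation}\label{EPhi}
E^{k}\delta_\alpha=[k]!\,\frac{\Phi_\alpha}{\Phi_\alpha(\alpha)}\quad\text{on }\Delta_{n+k}.
\end{equation}
So $V_n$ consists of polynomials in $\lambda$ of degree at most $n$. As $\dim V_n=\binom{n+d}{d}$, it is the space of all such polynomials. In particular, $\lambda$ is injective on $\Delta_N$.

\subsection{Weight and explicit expression}

The solution of \eqref{Pearson} is
\begin{equation}\label{weight}
\omega(x)=\prod_i\frac{g_i(0)\cdots g_i(x_i-1)}{[x_i]!}\prod_{\substack{i<k\\ x_ix_k>0}}\frac{q^{-x_ix_k}\,D_{ik}(x)}{(1+r_{ik}[x_i])(1+r_{ki}[x_k])}.
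\end{equation}
By adjointness, $\omega(\gamma)\,(F^k\delta_\alpha)(\gamma)=\omega(\alpha)\,(E^k\delta_\gamma)(\alpha)$. Combining this with \eqref{eig} and \eqref{EPhi}, one finds for $|\alpha|=n$
\begin{equation}\label{poly}
\psi_\alpha(x)=\omega(\alpha)\sum_{\gamma\leq\alpha}\frac{[n-|\gamma|]!\,[N-|\gamma|]!}{\prod_{l=|\gamma|}^{n-1}(\theta_n-\theta_l)}\;\frac{\Phi_\gamma(\alpha)\,\Phi_\gamma(x)}{\omega(\gamma)\,\Phi_\gamma(\gamma)^2}.
\end{equation}
This is a polynomial of degree $n$ in $\lambda$, orthogonal with respect to \eqref{weight} to all polynomials of lower degree. The weight is positive, for instance, when the $p_j$ are positive and $q-1$, $r_{ij}$ and $\sigma$ are real and small.

\section{Classification}

In this section, the family of Section 5 is shown to be the only one compatible with a dipole selection rule. Let $N\geq3$, and let $H$ be maximally degenerate, with a chain $(E,F)$. Let $X$ be an injective function on $\Delta_N$, regarded as a diagonal operator, such that
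\begin{equation}\label{dipole}
XV_n\subset V_{n+1},\qquad 0\leq n<N .
\end{equation}

\subsection{An exchange relation}

Put $\varphi_\alpha=E^{N-|\alpha|}\delta_\alpha$. The $\varphi_\alpha$ with $|\alpha|=n$ form a basis of $V_n$. The function $\varphi_\alpha$ is supported on $x\geq\alpha$, and it is nonzero at the corners $v_j(\alpha)=\alpha+(N-|\alpha|)e_j$.

Let $|\alpha|=n<N$. By \eqref{dipole}, one has $X\varphi_\alpha=E^{N-n-1}u$ for some $u\in\cF_{n+1}$. By \eqref{supp}, $u$ is supported on the points $\alpha+e_j$. The coefficients are found by evaluating at $v_j(\alpha)$, where only $\varphi_{\alpha+e_j}$ contributes. This gives
\[
\varphi_\alpha=\sum_ja_j(\alpha)\,\varphi_{\alpha+e_j},\qquad
X\varphi_\alpha=\sum_jX(v_j(\alpha))\,a_j(\alpha)\,\varphi_{\alpha+e_j}.
\]
If $n\leq N-2$, the function $X\varphi_\alpha$ can be expanded in the basis of $V_{n+2}$ by using these two formulas in either order. Upon comparing the coefficients of $\varphi_{\alpha+e_i+e_j}$, one obtains
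\begin{multline*}
a_i(\alpha)\,a_j(\alpha+e_i)\big(X(v_j(\alpha+e_i))-X(v_i(\alpha))\big)\\
=a_j(\alpha)\,a_i(\alpha+e_j)\big(X(v_j(\alpha))-X(v_i(\alpha+e_j))\big).
\end{multline*}
With $L=N-n$ and $\xi_t=X(\alpha+(L-t)e_i+te_j)$, this reads
\begin{equation}\label{exch}
\kappa_{ij}(\alpha_i,\alpha_j)=\frac{\xi_L-\xi_1}{\xi_{L-1}-\xi_0}.
\end{equation}

\subsection{The parameter $q$ and the spectrum}

Let $\pi_n$ be the spectral projectors of $H$. By Section 4.1, they are symmetric for the weight $\omega$, and so is $X$. Hence \eqref{dipole} implies that $\pi_kX\pi_n=0$ for $|k-n|>1$. Choose by interpolation a polynomial $R$ of degree at most $N$ such that
\begin{equation}\label{R}
R(\theta_{n+1})-R(\theta_n)=\theta_n\theta_{n+1}(\theta_{n+1}-\theta_n),\qquad 0\leq n<N .
\end{equation}
Multiplying on the left by $\pi_k$ and on the right by $\pi_n$, one checks that
\begin{equation}\label{cubic}
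H^2XH-HXH^2=R(H)X-XR(H).
\end{equation}

Two points $x$ and $x'=x+s(e_j-e_i)$ are joined by exactly one path of length at most $s$, namely the straight one. If $R$ had degree $s\geq4$, the $(x,x')$ entry of \eqref{cubic} would be zero on the left. On the right it would be a nonzero multiple of $X(x')-X(x)$. Since $s\leq N$, such a pair of points exists. Thus $\deg R\leq3$.

Let $\tau$ be the coefficient of $t^3$ in $R(t)$. Taking $s=3$, one finds that the values of $X$ at any four consecutive points of any lattice line satisfy
\begin{equation}\label{line}
\xi_2-\xi_1=\tau\,(\xi_3-\xi_0).
\end{equation}
In particular $\tau\neq0$, and one may define $q\neq0$ by $q+1+q^{-1}=1/\tau$.

The value $q=-1$, that is $\tau=-1$, cannot occur. To see this, choose $k\neq i,j$ and use \eqref{exch} with $\alpha=(N-3)e_k$ and with $\alpha=(N-2)e_k$. Writing $\xi'_t$ for the values in the second case, one has
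\[
1+\kappa_{ij}(0,0)=(1+\tau)\,\frac{\xi_3-\xi_0}{\xi_2-\xi_0}=\frac{\xi'_2-\xi'_0}{\xi'_1-\xi'_0}\neq0 .
\]

Now divide \eqref{R} by $\theta_{n+1}-\theta_n$, subtract two consecutive relations, and divide by $\theta_{n+1}-\theta_{n-1}$. The result is that $\theta_n-\tau(\theta_{n-1}+\theta_n+\theta_{n+1})$ does not depend on $n$. Hence $\mu_{n-1}+\mu_{n+1}=(q+q^{-1})\mu_n$. For $q\neq-1$, the sequences $q^n$ and $q^{-n}[2n]$ form a basis of solutions of this recurrence. Since $\mu_0=|p|$ by \eqref{div}, the spectrum has the form \eqref{spec} for some $\sigma$.

\subsection{Lattice lines}

Consider a full lattice line on which $x_i+x_j=K\geq2$, the other coordinates being fixed. Let $\xi_t$ be the value of $X$ at $x_j=t$. By \eqref{line}, the gaps $\xi_{t+1}-\xi_t$ obey the same recurrence as the $\mu_n$. For $q\neq-1$, its general solution can be written as $D(K-1-t,t)$, where
\[
D(k,l)=c+c'[k]+c''[l],\qquad c'+c''=(q-1)c .
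\]
Indeed, this is a general combination of $q^{t}$ and $q^{-t}$ if $q\neq1$, and a general linear function of $t$ if $q=1$. Summing the gaps, one obtains
\begin{equation}\label{sum}
\xi_{K-k}-\xi_l=[K-k-l]\,D(k,l),\qquad k+l\leq K .
\end{equation}
Since $X$ is injective, $c\neq0$. Put $r_{ij}=c'/c$ and $r_{ji}=c''/c$, so that $r_{ij}+r_{ji}=q-1$.

Substituting \eqref{sum} in \eqref{exch} gives \eqref{kD} for $k+l\leq K-2$. In particular,
\[
(1+r_{ij})\big(1+\kappa_{ij}(0,0)\big)=q+1\neq0 .
\]
Therefore $r_{ij}$ is the same for all lines in the direction $e_j-e_i$. Taking $K=N$, one sees that \eqref{kD} holds for all $k+l\leq N-2$. One also sees from \eqref{sum} and the injectivity of $X$ that \eqref{adm1} holds.

Finally, \eqref{sum} expresses $X$ at any point $x$ of the line through its values at the endpoints:
\begin{equation}\label{interp}
[K]\,X(x)=[x_i]\big(1+r_{ji}[x_j]\big)\,\xi_0+[x_j]\big(1+r_{ij}[x_i]\big)\,\xi_K .
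\end{equation}
The two coefficients on the right add up to $[K]$.

\subsection{Triangles}

Let $x\in\Delta_N$ have exactly three nonzero coordinates $x_i,x_j,x_k$. Put $X_i=X(Ne_i)$, and define $\lambda_i=\lambda_i(x)$ by \eqref{grid}. Apply \eqref{interp} to the line through $x$ in the direction $e_j-e_i$, and then to the two edges of the simplex on which this line ends. One finds
\[
[N]\,X(x)=\lambda_iX_i+\lambda_jX_j+\big([N]-\lambda_i-\lambda_j\big)X_k .
\]
The same formula holds with $i$ and $k$ exchanged. Since $X_i\neq X_k$, it follows that $\lambda_i+\lambda_j+\lambda_k=[N]$. On the other hand, expanding with the help of $[a+b]=[a]+[b]+(q-1)[a][b]$ gives
\[
\lambda_i+\lambda_j+\lambda_k-[N]=[x_i][x_j][x_k]\big(r_{ji}r_{ki}+r_{ij}r_{kj}+r_{ik}r_{jk}-(q-1)^2\big).
\]
In view of $r_{ij}+r_{ji}=q-1$, the last factor equals $r_{ij}r_{ik}-r_{ij}r_{jk}-r_{ik}r_{kj}$. Hence \eqref{YB} is satisfied.

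\subsection{The classification theorem}

The numbers $q$, $r_{ij}$, $p_j$, $\sigma$ and $\theta_0$ have now been extracted from $H$, and they satisfy \eqref{YB} and \eqref{adm1}. The operators \eqref{ab} can thus be formed. The products $a_jb_j$ of their coefficients obey \eqref{div} and \eqref{wk} with the same $\mu_n$, $\kappa_{ij}$ and $p_j$ as the given chain. By Section 4.3, these products coincide with the $w_j$. In particular they are nonzero, so the parameters are admissible, and the two chains are gauge equivalent.

In the gauge \eqref{H}, one has $X=X\cdot1\in V_1$, so $X$ is an affine function of $\lambda$. Conversely, by Section 5.3, every affine function of $\lambda$ satisfies \eqref{dipole}, and a generic one is injective. The second main result is thus proved.

\begin{theorem}\label{T3}
Let $d\geq2$ and $N\geq3$, and let $H$ be a nearest-neighbour operator on $\Delta_N$. The following are equivalent.
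\begin{enumerate}
\item[(i)] $H$ is maximally degenerate, and some diagonal operator $X$ with simple spectrum satisfies \eqref{dipole}.
\item[(ii)] $H$ is gauge equivalent to the operator \eqref{H} for admissible parameters.
\end{enumerate}
In that case, the eigenvalues are given by \eqref{spec} and $X$ is an affine function of the coordinates \eqref{grid}. The eigenfunctions of \eqref{H} are spanned by the polynomials \eqref{poly}, which are orthogonal in different degrees for the weight \eqref{weight}.
\end{theorem}

The Bochner problem on an arbitrary grid is a special case. Let $\eta:\Delta_N\to\mathbb{C}^d$ be any map such that no nonzero polynomial of degree at most $N$ vanishes on its image. This is the analogue of requiring distinct nodes in one variable. Let $\Pi_n\subset\cF_N$ be the space of polynomials in $\eta$ of degree at most $n$, with $\Pi_{-1}=0$.

Suppose that $(H-\theta_n)\Pi_n\subset\Pi_{n-1}$ for distinct numbers $\theta_0,\ldots,\theta_N$. Then $H$ is maximally degenerate, with $V_n=\Pi_n$. Since $\Pi_N=\cF_N$, the map $\eta$ is injective, and a generic linear function of $\eta$ can serve as $X$. The gauge factor is constant because $V_0$ consists of the constants. Comparing the spaces $V_1$, one obtains the following.

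\begin{corollary}\label{C4}
Let $d\geq2$ and $N\geq3$. Suppose that a nearest-neighbour operator $H$ satisfies $(H-\theta_n)\Pi_n\subset\Pi_{n-1}$ for $0\leq n\leq N$, with distinct $\theta_n$, on some grid $\eta$ as above. Then $H$ is the operator \eqref{H} for admissible parameters, and $\eta$ is an affine image of the grid \eqref{grid}.
\end{corollary}

\section{Special cases and non-polynomial examples}

In this section, the known models are recovered and are characterized by their degeneracy within a natural class. It is then shown that the operator $X$ cannot be dispensed with in Theorem \ref{T3}.

\subsection{Hahn, Krawtchouk and Meixner polynomials}

For $q=1$ and $r_{ij}=0$, one has $\lambda_i=x_i$, and \eqref{H} becomes
\begin{equation}\label{Hahn}
(Hf)(x)=\theta_0f(x)+\sum_{i\neq j}x_i\,(p_j+\sigma x_j)\big(f(x-e_i+e_j)-f(x)\big).
\end{equation}
This is the multivariate Hahn operator if $\sigma\neq0$ and the Krawtchouk operator if $\sigma=0$, in agreement with \cite{IX}.

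The Meixner case arises upon replacing $N$ by $-\beta$. Take $d=2$ and $\sigma=\theta_0=0$, and set
\[
x_0=-\beta-x_1-x_2,\qquad (p_0,p_1,p_2)=(-\Lambda_{33}^2,\Lambda_{13}^2,\Lambda_{23}^2),\qquad\Lambda\in SO(2,1).
\]
Then $\theta_n=n$, and \eqref{Hahn} is the sum of the two difference operators of \cite[Section 6.2]{GMVZ}.

\subsection{Two-site hopping}

Let $d\geq4$ and $N\geq2$. Let $H$ be Hermitian and maximally degenerate, with $\theta_n$ monotone in $n$. Suppose, as in the usual Bose--Hubbard models, that $|H(y+e_i,y+e_j)|$ depends only on $i$, $j$, $y_i$ and $y_j$. No operator $X$ is assumed.

After a change of sign, $\theta_N$ is the smallest eigenvalue. The blocks $M_y$ of $H-\theta_N$ are Hermitian, because they are determined by their off-diagonal entries. Their ranges are independent and their sum is positive semidefinite, so each of them is positive semidefinite. One may therefore take $F=E^\dagger$. The same argument applies at each level, so all $w_j$ and $\kappa_{ij}$ are positive.

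For $|y|=N-1$, one has $|H(y+e_i,y+e_j)|^2=w_i(y)w_j(y)$. Comparing the points $y=\alpha+e_k$ and $y=\alpha+e_l$ with the help of \eqref{wk} gives
\[
\kappa_{ki}\kappa_{kj}=\kappa_{li}\kappa_{lj}\quad\text{on }\Delta_{N-2},\qquad i,j,k,l\text{ distinct}.
\]
For fixed $k$ and $l$, there are at least three positive ratios $\kappa_{ki}/\kappa_{li}$, and any two of them have product $1$. They are thus all equal to $1$. So $\kappa_{ki}$ does not depend on $k$, and $\kappa_{ki}\kappa_{ik}=1$ then forces $\kappa_{ki}=1$. By \eqref{two}, this holds at all points.

Each $w_j$ is now a function of $y_j$ alone. Comparing \eqref{div} at $ne_k$ and at $ne_k+e_j$, with $j\neq k$, shows that $\mu_{n+1}-\mu_n$ is a constant $2\sigma$. By Section 4.3, the chain is that of \eqref{Hahn}.

\begin{corollary}
For $d\geq4$ and $N\geq2$, a Hermitian, maximally degenerate Hamiltonian with monotone levels and two-site hopping is gauge equivalent to the Hahn or the Krawtchouk operator \eqref{Hahn}. It is the Krawtchouk operator exactly when the levels are equally spaced.
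\end{corollary}

\subsection{Maximal degeneracy without polynomials}

Let $J$ be a real symmetric tridiagonal matrix with positive off-diagonal entries and eigenvalues $0,1,\ldots,N$. Such matrices form a manifold of dimension $N$, parametrized by their spectral measures. Regard $J$ as a Hamiltonian for $N$ particles in the two modes $0$ and $1$.

The proper leading principal minors of $J$ are positive. Hence $J=E'E'^{\,t}$, where $E'$ is an $(N+1)\times N$ bidiagonal matrix with positive entries on its two diagonals. The matrix $E'^{\,t}E'-1$ is of the same type as $J$, with $N$ replaced by $N-1$. Iterating, one obtains an operator $E'$ in two modes such that $E'^{\,t}E'-E'E'^{\,t}=1$ on states with fewer than $N$ particles.

Let $c_i^\dagger$ be the standard creation operator of mode $i$, and put
\[
E=E'+c_2^\dagger+\cdots+c_d^\dagger,\qquad F=E^{t}.
\]
Then $FE-EF=d$, so this is a chain. The Hamiltonian $H=EF$ is real symmetric and maximally degenerate, with $\theta_n=d(N-n)$. Its submatrix on the edge $x_2=\cdots=x_d=0$ is $J$.

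The matrix $J$ is recovered from gauge invariants of $H$, namely the diagonal entries and the products of opposite entries along this edge. For the operators \eqref{H}, these invariants are rational functions of the parameters. By Section 5.1, the parameters vary in an algebraic variety of dimension $2d+4$: there are $d+1$ for $(q,r)$, $d+1$ for $p$, and $\sigma$ and $\theta_0$. If $N>2d+4$, they can account only for a set of matrices $J$ of measure zero. Together with Theorem \ref{T3}, this gives the last result.

\begin{theorem}\label{T6}
For all $d\geq2$ and $N\geq1$, there is an $N$-parameter family of gauge inequivalent, real symmetric, maximally degenerate Hamiltonians with equally spaced levels. The order $N$ in Theorem \ref{T2} is thus sharp. If $N>2d+4$, almost none of them admits an injective $X$ satisfying \eqref{dipole}. In particular, for almost none of them are the $V_n$ the spaces of polynomials on a grid, in any gauge.
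\end{theorem}

\section{Conclusion}

On the lattice simplex in dimension $d\geq2$, the degeneracies of the isotropic oscillator have been found to force a ladder algebra, an orthogonality weight and an explicit solution. Polynomial eigenfunctions occur exactly when a position operator with simple spectrum obeys the dipole selection rule. For $N\geq3$, the resulting operators are those of \eqref{H}, on the grids parametrized by \eqref{YB}. The Hahn and Krawtchouk operators are the members of this family that live on the uniform grid, and the Meixner operator of \cite{GMVZ} is obtained from them by continuation in $N$.

Two problems are not settled here. Without the operator $X$, the chains have been reduced to $O(N)$ parameters, but the constraints that \eqref{div} imposes on these parameters have not been solved. Moreover, the classification concerns finite simplices. The rank argument of Section 3 does not apply to the infinite lattices that carry the Meixner polynomials, and it would be of interest to know which further operators appear there.

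\end{document}
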